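# Dp-rank is witnessed by singletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every complete theory, the dp-rank of every partial type in finitely many variables is witnessed, after adding parameters, by mutually indiscernible sequences of singletons. This answers a question of Ramakrishnan. For a dependent type, the singletons and the new parameters can all be taken to be coordinates of realizations of the type. We also answer a question of Kaplan and Simon: the new parameters cannot be avoided, even for the unique 1-type of an ω-categorical theory of dp-rank 2.

## 1. Introduction

Let $T$ be a complete theory with monster model $\mathfrak C$. Parameter sets are small. Unless stated otherwise, sequences are infinite sequences of finite tuples. We say that $a$ *breaks* a sequence $I$ over $B$ if $I$ is not indiscernible over $Ba$.

Let $\pi(x)$ be a partial type over $A$, where $x$ is a finite tuple. Then $\operatorname{dp}(\pi)\ge\kappa$ means that there are $a\models\pi$ and $\kappa$ sequences, mutually indiscernible over $A$, all broken by $a$ over $A$. Enlarging $A$ does not change this notion [KS, Remark 1.2]. The type $\pi$ is *independent* if $\operatorname{dp}(\pi)\geq\kappa$ for every $\kappa$, and *dependent* otherwise.

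### Previous results

The best previous results on the form of the witnessing sequences are the following.

**(K1)** (Kaplan–Simon [KS].) If $\pi$ is independent, then there are $B\supseteq A$ with $B\setminus A$ finite, $a\models\pi$, and $|T|^++|A|^+$ sequences of singletons, mutually indiscernible over $B$ and all broken by $a$ over $B$.

**(K2)** (Kaplan–Simon [KS] for NTP₂ theories; Chernikov [Ch] for all theories.) If $\pi$ is dependent and $\operatorname{dp}(\pi)\ge\kappa$, then this is witnessed over some $B\supseteq A$ by sequences of realizations of $\pi$.

So the dp-rank of a 1-type is witnessed by singletons. For a dependent type in $n$ variables, (K2) gives only sequences of $n$-tuples. One cannot simply treat the coordinates one at a time, because dp-rank is subadditive but not additive.

Kaplan and Simon close their introduction with two questions, which to my knowledge have remained open.

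1. (Ramakrishnan.) Can dp-rank always be witnessed by sequences of singletons, after adding parameters to the base?
2. Are the extra parameters in (K1) and (K2) needed?

### New results

The answer to both questions is yes.

**Theorem 1.** *Let $T$ be any complete theory, $\pi(x)$ a partial type over $A$, and $\kappa$ a finite or infinite cardinal. Then $\operatorname{dp}(\pi)\ge\kappa$ if and only if there are $B\supseteq A$, $a\models\pi$ and $\kappa$ sequences of singletons, mutually indiscernible over $B$ and all broken by $a$ over $B$.*

For dependent types we prove more.

**Theorem 2.** *Let $T$ be any complete theory, and let $a=(a^1,\dots,a^n)$ be a finite tuple divided in any way into subtuples. Suppose that $p=\operatorname{tp}(a/A)$ is dependent and $\operatorname{dp}(p)\ge\kappa$. Then there are $B\supseteq A$, sequences $(b_{t,i})_{i<\omega}$ for $t<\kappa$ which are mutually indiscernible over $B$, and formulas $\varphi_t$ over $B$, such that:*

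1. *for each $t$ there is $j$ such that every $b_{t,i}$ realizes $\operatorname{tp}(a^j/A)$;*
2. *$\varphi_t(a,b_{t,i})$ holds if and only if $i=0$;*
3. *$B$ is obtained from $A$ by adding realizations of $p$, finitely many if $\kappa$ is finite and at most $\kappa$ otherwise.*

The case $n=1$ gives (K2). Dividing $a$ into singletons gives the dependent case of Theorem 1.

**Theorem 3.** *For each $n\in\{2,3,\dots\}\cup\{\infty\}$ there is an ω-categorical theory $T_n$ in a finite relational language with a unique 1-type $p$ over $\emptyset$, such that:*

1. *$p$ has dp-rank exactly $n$ (for $n=\infty$, this means that $p$ is independent);*
2. *if $I,J$ are sequences of singletons, mutually indiscernible over $\emptyset$, and $a$ is a singleton, then $I$ or $J$ is indiscernible over $a$.*

Thus one cannot take $B=A$ in (K1), in (K2), or in Theorems 1 and 2. Onshuus and Usvyatsov asked whether dp-minimality can be tested on sequences of singletons, and [KS] shows that it can if parameters are added. The theory $T_2$ shows that without parameters it cannot.

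The main new tool is a splitting theorem, Proposition 3.1. It replaces one witnessing sequence of pairs by a sequence in one of the two factors, and keeps the formulas used for all the other sequences.

## 2. Preliminaries

We freely use Ramsey's theorem and compactness to extend and extract mutually indiscernible sequences. We also use two standard properties of a global $M$-invariant type $q$, for $D\supseteq M$:

- Morley sequences of $q$ over $D$ are $D$-indiscernible, and their type over $D$ depends only on their length.
- If $b\equiv_D b'$ and $d\models q|Dbb'$, then $b\equiv_{Dd}b'$.

A type-definable set of finite tuples is *dependent* if the partial type defining it is dependent. A formula *alternates* on a sequence indexed by $\omega$ if it holds exactly at the even indices.

**Fact 2.1** ([KS, Claim 2.1 and Fact 2.4]; the last assertion is from [KOU]). *For a set $Z$ which is type-definable over $A$, the following are equivalent.*

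1. *$Z$ is dependent.*
2. *No formula with parameters alternates on an $A$-indiscernible sequence in $Z$.*
3. *No formula over $Ad$, with $d\in Z$, alternates on an $A$-indiscernible sequence.*
4. *There are no formula $\psi(u,v)$ with parameters and tuples $(b_i)_{i<\omega}$ such that every subset of $\omega$ has the form $\{i:\ \models\psi(d,b_i)\}$ for some $d\in Z$.*

*If $Z$ is dependent, so is each finite power $Z^k$.*

Here $A$ may be replaced by any larger set. By (3), coordinate projections of dependent sets are dependent.

The next lemma is a form of weak stable embeddedness, due to Chernikov and Simon [CS, Proposition 1.1]. We include the short proof.

**Lemma 2.2.** *Let $Z$ be dependent and type-definable over $A$, let $X\subseteq Z$ be small, and let $\psi(u)$ be a formula with arbitrary parameters. Then there are a formula $\theta(u,v)$ over $A$ and $d\in Z^k$, for some $k\geq1$, such that $\theta(u,d)$ and $\psi(u)$ agree on $X$.*

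*Proof.* Let $b$ be the parameters of $\psi$. Let $\Omega$ be the compact space of global types finitely satisfiable in $X$. These types are $AX$-invariant and concentrate on $Z$.

Suppose $r,r'\in\Omega$, with $\psi\in r$ and $\neg\psi\in r'$. Choose $g_i\in Z$ realizing $r|AXbg_{<i}$ for even $i$, and $r'|AXbg_{<i}$ for odd $i$. If $r$ and $r'$ agreed on all formulas over $A\cup Z$, then $(g_i)$ would be a Morley sequence of $r$ over $AX$ on which $\psi$ alternates. This contradicts Fact 2.1(2).

So any such $r,r'$ are separated by a formula over $A\cup Z$. By compactness, $\psi$ is equivalent on $\Omega$ to a Boolean combination of such formulas. Finally, $\Omega$ contains the global types of the elements of $X$. ∎

### Patterns

We use a one-sided variant of Shelah's ict-patterns. Fix a partial type $\pi(x)$ over $A$.

A *row* is a pair $(\varphi(x,y),W)$, where $\varphi$ is a formula with arbitrary parameters and $W$ is an $A$-type-definable set of finite tuples of the same length as $y$. We call $W$ the *domain* of the row.

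A family of rows $(\varphi_t,W_t)_{t\in\Lambda}$ is a *pattern* for $\pi$ if there is an array of tuples $b_{t,i}\in W_t$, for $t\in\Lambda$ and $i<\omega$, such that for every $\eta:\Lambda\to\omega$ the set

$$
\pi(x)\ \cup\ \{\varphi_t(x,b_{t,\eta(t)}):t\in\Lambda\}\ \cup\ \{\neg\varphi_t(x,b_{t,i}):t\in\Lambda,\ i>\eta(t)\}
\tag{$*_\eta$}
$$

is consistent.

**Lemma 2.3.**

**(a)** *A family of rows is a pattern if and only if every finite subfamily is a pattern.*

**(b)** *Let $B\supseteq A$ contain the parameters of all the $\varphi_t$. Then $(\varphi_t,W_t)_{t\in\Lambda}$ is a pattern if and only if there are $a\models\pi$ and sequences $(b_{t,i})_{i<\omega}$ in $W_t$, mutually indiscernible over $B$, such that for every $t$,*

$$
\models\varphi_t(a,b_{t,i})\iff i=0. \tag{1}
$$

**(c)** *Let $I_t\subseteq W_t$, for $t\in\Lambda$, be mutually indiscernible over $B\supseteq A$. Suppose that $a\models\pi$ breaks every $I_t$ over $B$. Then there are formulas $\varphi_t$ such that $(\varphi_t,W_t)_{t\in\Lambda}$ is a pattern. If some of the $I_t$ are indexed by $\omega$ and come with prescribed formulas over $B$ satisfying (1), then these formulas can be used for those rows.*

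*Proof.* The condition on the array is expressed by a partial type, each formula of which involves finitely many rows. This gives (a).

The condition also passes to subarrays. So Ramsey's theorem and compactness give a witnessing array that is mutually indiscernible over $B$. Taking $\eta=0$ gives (1).

Conversely, suppose we have $a$ and an array as in (b). Given $\eta$, there is an automorphism over $B$ sending each $b_{t,i}$ to $b_{t,\eta(t)+i}$. The image of $a$ realizes $(*_\eta)$. This proves (b).

For (c), extend every sequence without a prescribed formula to one indexed by a dense order without endpoints, preserving mutual indiscernibility. Consider one such sequence $I_t=(b_{t,i})_i$.

Two increasing tuples from $I_t$ of the same length have different types over $Ba$. They can be joined by a finite chain of increasing tuples in which one entry changes at each step: move the entries, last first, to a common tuple lying above both. Hence there are indices $i<i'$, a finite set $F_t$ of indices disjoint from $[i,i']$, and a formula $\varphi_t$ over $B\cup\{b_{t,k}:k\in F_t\}$ such that $\varphi_t(a,b_{t,i})$ and $\varphi_t(a,b_{t,i'})$ have different truth values.

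Choose $i'<k_1<k_2<\cdots$, below all elements of $F_t$ greater than $i'$, so that the truth value of $\varphi_t(a,b_{t,k_j})$ is constant. Negating $\varphi_t$ if necessary, assume this value is false. Let $k_0$ be whichever of $i,i'$ gives the value true, and replace $I_t$ by $(b_{t,k_j})_{j<\omega}$.

Do this for every row without a prescribed formula. The resulting sequences are mutually indiscernible over $B$ together with all the new parameters, and they satisfy (1). Now apply (b). ∎

In particular, $\operatorname{dp}(\pi)\ge\kappa$ if and only if $\pi$ has a pattern with $\kappa$ rows.

## 3. Splitting a row

**Proposition 3.1.** *Let $Y,Z$ be type-definable over $A$, with $Z$ dependent. Suppose that the rows $(\varphi_t,W_t)_{t\in\Lambda}$, together with one further row $(\varphi(x;y,z),Y\times Z)$, form a pattern for $\pi$. Then the rows $(\varphi_t,W_t)_{t\in\Lambda}$ form a pattern for $\pi$ together with some row whose domain is $Y$ or $Z$.*

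The proof is by contradiction. If no row with domain $Y$ works, we can fix a first coordinate and repeatedly choose new second coordinates. If no row with domain $Z$ works either, these second coordinates yield uniformly definable equivalence relations whose classes can be changed one at a time. This contradicts the dependence of $Z$.

*Proof.* Suppose there is no such row.

Let $B\supseteq A$ contain the parameters of all the formulas. Let $w=(w_{t,i})_{t\in\Lambda,i<\omega}$ be an array of variables. Let $\Sigma(x,w)$ be the partial type over $B$ saying that $x\models\pi$, that $w_{t,i}\in W_t$, and that $\varphi_t(x,w_{t,i})$ holds exactly when $i=0$.

By Lemma 2.3(c), our assumption gives the following.

> **(H)** Let $D\supseteq B$ and $\models\Sigma(a',J')$. Let $K$ be a sequence in $Y$, or a sequence in $Z$. If $K$ and the rows of the array $J'$ are mutually indiscernible over $D$, then $K$ is indiscernible over $Da'$.

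By Lemma 2.3(b), there are a tuple $a$, an array $J$, and a sequence $I=(e_ic_i)_{i<\omega}$ in $Y\times Z$ such that $I$ and the rows of $J$ are mutually indiscernible over $B$, $\Sigma(a,J)$ holds, and

$$
\models\varphi(a;e_i,c_i)\iff i=0.
$$

**Step 1. An invariant type for the other rows.**

As in [KS], we make the other rows generic for a finitely satisfiable type. We find $M\supseteq B$ and a global $M$-invariant type $q(w)$ such that:

- $I$ is indiscernible over $M$;
- $J\models q|MI$;
- $q$ says that the rows of $w$ are mutually indiscernible over $\mathfrak C$.

Prepend a sequence of order type $\omega$ to each row of $J$, so that $I$ and the extended rows remain mutually indiscernible over $B$. Let $J^*$ be the array of new terms, and put $M=BJ^*$. Then $I$ is $M$-indiscernible.

Let $\Gamma(w)$ consist of $\operatorname{tp}(J/MI)$ and the formulas expressing mutual indiscernibility of the rows over $\mathfrak C$. A finite part $\Gamma_0$ mentions finitely many variables and finitely many terms of $J^*$. Any subarray of $J^*$ lying beyond these terms satisfies the formulas of $\Gamma_0$ that come from $\operatorname{tp}(J/MI)$. By the product form of Ramsey's theorem, some such finite subarray also satisfies the rest of $\Gamma_0$.

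Thus $\Gamma$ is finitely satisfiable in $M$. Extend it to a complete global type $q$ that is finitely satisfiable in $M$, and hence $M$-invariant.

**Step 2. Changing the second coordinates.**

Put $E=(e_i)_{i<\omega}$. For $m<\omega$ we construct sequences $I_m=(e_ic_i^m)_{i<\omega}$, all with the same first coordinates $E$, together with arrays $S_m,J_m$ and tuples $a_m$. Write

$$
D_m=Ma_{<m}S_{<m}.
$$

We maintain that $I_m\equiv_M I$ and that $I_m$ is indiscernible over $D_m$. Start with $I_0=I$.

Given $I_m$, choose

$$
S_m\models q|D_mI_{\le m}J_{<m},\qquad J_m\models q|D_mI_{\le m}J_{<m}S_m.
$$

By invariance, $I_mJ_m\equiv_M IJ$. Choose $a_m$ with

$$
a_mI_mJ_m\equiv_M aIJ. \tag{2}
$$

Also by invariance, $I_m$ is indiscernible over $D_mS_mJ_m$. The rows of $J_m$ are mutually indiscernible over $D_mS_mI_m$, by the choice of $q$. Hence $E$ and the rows of $J_m$ are mutually indiscernible over $D_mS_m$. By (H), the sequence $E$ is indiscernible over $D_mS_ma_m=D_{m+1}$.

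Let $I_{m+1}$ be a $D_{m+1}$-indiscernible sequence realizing the EM-type over $D_{m+1}$ of the tail $(e_ic_i^m)_{i\ge1}$. Since $E$ is $D_{m+1}$-indiscernible, the sequence of first coordinates of $I_{m+1}$ has the same type over $D_{m+1}$ as $E$. After applying an automorphism over $D_{m+1}$ to $I_{m+1}$, we may assume that it is $E$.

Since $I_m$ is indiscernible over $D_mS_m$, we have

$$
I_{m+1}\equiv_{D_mS_m}I_m. \tag{3}
$$

Since we used the tail $i\geq 1$, (2) gives

$$
\models\neg\varphi(a_m;e_i,c_i^{m+1})\quad\text{for all }i<\omega. \tag{4}
$$

This completes the construction.

Put $e=e_0$, $N=Me$, and $f_m=c_0^m\in Z$. The following properties hold.

- **(P1)** $\Sigma(a_m,J_m)$ and $\varphi(a_m;e,f_m)$ hold, and $\neg\varphi(a_m;e,f_l)$ holds for $l>m$.
- **(P2)** All the $f_l$ have the same type over $NS$, where $S$ is the union of all the $S_m$.
- **(P3)** If $m_1<\dots<m_k$ and $X_j\in\{S_{m_j},J_{m_j}\}$ for each $j$, then $(X_1,\dots,X_k)$ is a Morley sequence of $q$ over $N$.
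- **(P4)** The rows of $J_m$ are mutually indiscernible over $Nf_{\le m}$, and $J_m\equiv_{Nf_{\le m}}J_l$ for $l>m$.

Property (P1) follows from (2) and (4), since (3) gives $I_l\equiv_{D_{m+1}}I_{m+1}$ for $l>m$. Properties (P3) and (P4) follow from the choice of $S_m$ and $J_m$.

For (P2), note that $ef_l\equiv_{MS_{\le l}}ef_{l+1}$ by (3). For each $m>l$, the array $S_m$ realizes $q$ over $Mef_lf_{l+1}S_{<m}$. By invariance and induction on $m$, we get $ef_l\equiv_{MS_{\le m}}ef_{l+1}$ for all $m$. This proves (P2).

Each of (P1)–(P4) says that certain formulas over $N$ hold for all choices of indices of a given order type. So these properties survive the extraction of an indiscernible sequence over $N$. We may therefore assume from now on that

$$
(a_m,f_m,S_m,J_m)_{m\in\mathbb Q}
$$

is an $N$-indiscernible sequence of (infinite) tuples, with $f_m\in Z$, satisfying (P1)–(P4).

**Step 3. Comparing $S_m$ and $J_m$.**

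**Claim.** *Let $m\in\mathbb Q$ and $F_m=\{f_l:l\ne m\}$. Then $S_m\equiv_{NF_m}J_m$, and the rows of $J_m$ are mutually indiscernible over $NF_m$.*

Let $\bar f=(f_{l_1},\dots,f_{l_k})$ with all $l_j\neq m$. This tuple lies in the dependent set $Z^k$. Choose $m=m_0<m_1<\cdots$ in an interval around $m$ containing none of the $l_j$. The sequence $(S_{m_j},J_{m_j})_{j<\omega}$ is then indiscernible over $N\bar f$.

If a formula over $N\bar f$ held of $S_m$ and failed for $J_m$, it would alternate on

$$
S_{m_0},\ J_{m_1},\ S_{m_2},\ J_{m_3},\ \dots
$$

This sequence is $N$-indiscernible by (P3), contradicting Fact 2.1(3). So the first assertion holds.

For the second, let $u,v$ be finite subtuples of $w$ that differ by an order-preserving change of indices within each row. Since $q$ asserts mutual indiscernibility over $\mathfrak C$, its restrictions to $u$ and to $v$ are the same global $M$-invariant type, up to renaming variables. By (P3),

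$$
u(J_{m_0}),\ v(J_{m_1}),\ u(J_{m_2}),\ v(J_{m_3}),\ \dots
$$

is a Morley sequence of that type over $N$, so it is $N$-indiscernible. A formula over $N\bar f$ true of $u(J_m)$ and false of $v(J_m)$ would alternate on it. This again contradicts Fact 2.1(3), and the Claim follows.

**Step 4. A definable family of equivalence relations.**

Consider the sequences $K^-=(f_l)_{l\le0}$ and $K^+=(f_l)_{l>0}$ in $Z$. We check that (H) applies to each of them, with $D=N$ and $J'=J_0$.

- The sequence $K^-$ is indiscernible over $NJ_1$. By (P4) it is therefore indiscernible over $NJ_0$. Also by (P4), the rows of $J_0$ are mutually indiscernible over $NK^-$.
- The sequence $K^+$ is indiscernible over $NJ_0$. By the Claim, the rows of $J_0$ are mutually indiscernible over $NK^+$.

Hence, for **every** $a'\models\Sigma(x,J_0)$, both $K^-$ and $K^+$ are indiscernible over $Na'$. In particular, $\Sigma(x,J_0)$ implies both

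$$
\varphi(x;e,f_{-2})\leftrightarrow\varphi(x;e,f_{-1})
\qquad\text{and}\qquad
\varphi(x;e,f_1)\leftrightarrow\varphi(x;e,f_2).
$$

By compactness, there is a finite conjunction $\sigma(x,w)$ of formulas of $\Sigma$ such that $\sigma(x,J_0)$ implies both. Define the following formula over $N$:

$$
\varepsilon(z,z';w):=\forall x\,\bigl(\sigma(x,w)\to(\varphi(x;e,z)\leftrightarrow\varphi(x;e,z'))\bigr).
$$

For every value of $w$, it defines an equivalence relation in $z,z'$.

By the choice of $\sigma$, both $\varepsilon(f_{-2},f_{-1};J_0)$ and $\varepsilon(f_1,f_2;J_0)$ hold. On the other hand, (P1) gives $\varphi(a_0;e,f_0)$ and $\neg\varphi(a_0;e,f_1)$. Since $K^-$ is indiscernible over $Na_0$, we also have $\varphi(a_0;e,f_{-1})$. Thus $a_0$ witnesses $\neg\varepsilon(f_{-1},f_1;J_0)$.

By indiscernibility, these three instances determine $\varepsilon(f_l,f_{l'};J_m)$ whenever $l<l'$ and $m\notin\{l,l'\}$. By the Claim we may replace $J_m$ by $S_m$. So for all such $l,l',m$,

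$$
\models\neg\varepsilon(f_l,f_{l'};S_m)\iff l<m<l'. \tag{5}
$$

**Step 5. The contradiction.**

This step is in the spirit of the Baldwin–Saxl argument [BS]. For $m\in\omega\subseteq\mathbb Q$, write $\sim_m$ for the equivalence relation $\varepsilon(z,z';S_m)$. Let $r$ be the common type of the $f_l$ over $NS$, given by (P2).

Let $g\models r$ and $k\in\omega$. Take an automorphism over $NS$ sending $f_{k-1/2}$ to $g$, and let $g'$ be the image of $f_{k+1/2}$. Then $g'\models r$, and by (5),

$$
g\not\sim_m g'\iff m=k\qquad(m\in\omega).
$$

Now fix $g\models r$. Given a finite set $X\subseteq\omega$, start from $g$ and perform this operation successively, once for each $k\in X$. Call the result $g_X$; it realizes $r$, so it lies in $Z$. Along the way, the $\sim_m$-class changes exactly once if $m\in X$, and never if $m\notin X$. Hence

$$
\models\neg\varepsilon(g,g_X;S_m)\iff m\in X.
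$$

By compactness, such a $g_X\in Z$ exists for every $X\subseteq\omega$. This contradicts Fact 2.1(4). ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Let $P$ be the set of realizations of $p$, and let $P_j$ be the set of realizations of $\operatorname{tp}(a^j/A)$. Call a finite product of sets $P_j$, with repetitions allowed, a *box*.

Each $P_j$ is a projection of $P$. So every box, and every set $P\times P_j$, is a projection of a power of $P$ and is dependent. Also, every power of $P$ is contained in a box.

**Moving the rows into boxes.** This use of weak stable embeddedness follows the approach of [Ch].

By Lemma 2.3(c), $p$ has a pattern with $\kappa$ rows, with formulas $\psi_t$, say. Let $\lambda=(|T|+|A|)^+$. By compactness there is a witnessing array $(b_{t,i})_{t<\kappa,i<\lambda}$ with rows of length $\lambda$. For each $\eta:\kappa\to\lambda$, choose a realization $a_\eta$ of the corresponding set $(*_\eta)$. Let $X\subseteq P$ be the set of these realizations.

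By Lemma 2.2, each $\psi_t(x,b_{t,i})$ agrees on $X$ with a formula $\theta_{t,i}(x,d_{t,i})$, where $\theta_{t,i}$ is over $A$ and $d_{t,i}$ lies in a power of $P$. For each $t$, choose an increasing $\omega$-sequence of indices $i$ on which $\theta_{t,i}$ is a single formula $\theta_t$. The corresponding $d_{t,i}$ and $a_\eta$ show that the $\theta_t$ form a pattern for $p$ whose domains are boxes.

**Splitting the rows.** Treat the rows one at a time, by induction on $t<\kappa$. If the domain of row $t$ has at least two factors, write it as a product of two boxes with fewer factors. Proposition 3.1 replaces row $t$ by a row whose domain is one of these, and leaves every other row unchanged. After finitely many applications, the domain of row $t$ is a single set $P_{j(t)}$.

At a limit stage, each finite subfamily of the current rows already occurred at an earlier stage. So the current family is a pattern, by Lemma 2.3(a). At the end we obtain a pattern $(\chi_t,P_{j(t)})_{t<\kappa}$.

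**Moving the parameters into $P$.** Choose a witnessing array $(b'_{t,i})$ for this pattern, and realizations $a'_\eta$ of all the sets $(*_\eta)$. For each $t$, apply Lemma 2.2 to $\chi_t(x,y)$ and the small set of all pairs $(a'_\eta,b'_{t,i})$ in $P\times P_{j(t)}$. We get a formula $\varphi_t(x,y)$ that agrees with $\chi_t$ on these pairs.

Every element of $P_{j(t)}$ is a subtuple of an element of $P$. So the parameters of $\varphi_t$ come from $A$ and finitely many realizations of $p$. The same array shows that $(\varphi_t,P_{j(t)})_{t<\kappa}$ is a pattern.

Let $B$ consist of $A$ and these realizations of $p$, for all $t<\kappa$. Lemma 2.3(b) gives sequences satisfying conditions 1–3 for some realization of $p$. An automorphism over $A$ moves that realization to $a$. ∎

*Proof of Theorem 1.* The implication from right to left holds because dp-rank does not depend on the base. Suppose $\operatorname{dp}(\pi)\ge\kappa$.

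If $\pi$ is dependent, choose $a\models\pi$ witnessing this inequality. Then $\operatorname{tp}(a/A)$ is dependent and has dp-rank at least $\kappa$. Apply Theorem 2 with $a$ divided into singletons.

If $\pi$ is independent, take $B$, $a$ and the sequences given by (K1). By extending and then thinning the sequences, we may assume they are indexed by $\omega$. For each one, choose a formula over $B$ and two increasing tuples of indices witnessing that $a$ breaks it. There are at most $|T|+|A|$ possible choices, so infinitely many sequences share the same choice. Compactness now gives $\kappa$ such sequences. ∎

**Remark.** Theorem 2 is false for independent types. Let $p$ be the type of a left vertex in the random bipartite graph. By quantifier elimination, a left vertex $a$ breaks a $B$-indiscernible sequence of left vertices over $B$ only if the sequence is nonconstant and contains $a$. This cannot happen for two mutually indiscernible sequences.

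## 5. The parameters are needed

We now prove Theorem 3. The examples are expansions of the homogeneous trivalent $D$-relation (see [Ca, AN]) by a structure on its branching points. Other decorated trees have been used to study dp-rank in [EK].

### The theories

In this section a *tree* is a finite graph-theoretic tree in which every vertex has degree at most 1 (a *leaf*) or exactly 3 (a *node*). Write $[x,y]$ for the path from $x$ to $y$. For leaves $x,y,z,u$, define

$$
xy|zu\iff[x,y]\cap[z,u]=\emptyset.
$$

For four distinct leaves, exactly one of the three pairings satisfies this relation. Since $[u,v]\subseteq[z,u]\cup[z,v]$, we have

$$
xy|zu\ \text{ and }\ xy|zv\quad\Longrightarrow\quad xy|uv. \tag{6}
$$

The relation $|$ on the leaves determines the tree. Indeed, in a tree with at least four leaves there are two leaves $x,y$ adjacent to the same node. Such pairs are recognized by the condition that $xy|zu$ for all other leaves $z,u$. Remove $y$ and use induction.

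Three distinct leaves have a *median* $\operatorname{med}(x,y,z)$, the node common to the three paths between them. Every node is a median. A set of leaves induces a tree: take the subtree it spans and suppress the vertices of degree 2. The nodes of the induced tree are the medians of triples from that set.

For finite $n\geq2$, a *decoration* of a tree is a family of $n-1$ equivalence relations $R_1,\dots,R_{n-1}$ on its nodes. For $n=\infty$, it is a graph relation $R_1$ on its nodes.

Let $\mathcal C_n$ be the class of finite structures obtained as follows. The universe is the set of **leaves** of a decorated tree. The relations are $xy|zu$ and, for each $t$, the 6-ary relation

$$
\operatorname{med}(x,y,z)\ R_t\ \operatorname{med}(x',y',z'),
$$

which is taken to be false unless each triple consists of distinct leaves. Such a structure determines its decorated tree.

The class $\mathcal C_n$ is closed under substructures. To prove amalgamation, it suffices to amalgamate two one-point extensions disjointly. This is trivial over a base with at most one point. Over a larger base, a one-point extension subdivides an edge by a new node, attaches a leaf there, and extends the decoration to the new node. Two such extensions can be performed together, in either order if they use the same edge. The decorations can then be combined, because equivalence relations and graphs have disjoint amalgamation.

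Let $T_n$ be the theory of the Fraïssé limit of $\mathcal C_n$. It is ω-categorical, eliminates quantifiers, and has a unique 1-type $p$ over $\emptyset$. Every finite subset of its monster model belongs to $\mathcal C_n$.

### Proof of Theorem 3(1)

Fix distinct elements $s,s'$ and write $\mu(x)=\operatorname{med}(s,s',x)$. By compactness, choose $(b_i)_{i<\omega}$ such that the nodes $\mu(b_i)$ are distinct, occur in this order along the path from $s$ to $s'$, and are pairwise unrelated by every $R_t$.

If $n=\infty$, a new node on this path can be $R_1$-related to any prescribed subset of finitely many of the $\mu(b_i)$. So the formula $\mu(x)\,R_1\,\mu(y)$ has the independence property, and $p$ is independent.

Suppose $n$ is finite. Consider the $n$ formulas

$$
\varphi_0(x,y):=sy|xs',\qquad \varphi_t(x,y):=\mu(x)\,R_t\,\mu(y)\quad(1\le t<n).
$$

The first says that $\mu(y)$ precedes $\mu(x)$ on the path from $s$ to $s'$. Given $\eta:n\to\omega$, attach a new leaf at a new node between $\mu(b_{\eta(0)})$ and $\mu(b_{\eta(0)+1})$. For each $t\geq1$, put this node in the $R_t$-class of $\mu(b_{\eta(t)})$. This realizes any given finite part of $(*_\eta)$. Hence $\operatorname{dp}(p)\ge n$.

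For the upper bound, a tree with $k\ge3$ leaves has $2k-3$ edges and $k-2$ nodes. By quantifier elimination, the number of 1-types over a set of size $k$ is therefore at most

$$
k+(2k-3)(k-1)^{n-1}=O(k^n).
$$

A pattern with $d<\omega$ rows gives at least $k^d$ types over a set of size $O(k)$, consisting of the parameters of the formulas and the first $k$ columns of the array. Thus $d\le n$, and $\operatorname{dp}(p)=n$. ∎

### Proof of Theorem 3(2)

Let $I=(c_i)$ be a nonconstant indiscernible sequence of singletons, indexed by a dense order without endpoints. Say that an element $a$ is

- *right of $I$* if $c_ic_j|c_ka$ for all $i<j<k$;
- *left of $I$* if $ac_i|c_jc_k$ for all $i<j<k$.

**Lemma 5.1.** *$I$ is indiscernible over $a$ if and only if $a$ is left or right of $I$.*

*Proof.* We first show that

$$
c_ic_j|c_kc_l\quad\text{whenever }i<j<k<l. \tag{7}
$$

By indiscernibility, the same pairing holds for all increasing quadruples. Write $c_1,\dots,c_5$ for five terms in increasing order.

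If the pairing is $c_ic_k|c_jc_l$, then $c_1c_3|c_2c_4$ and $c_1c_3|c_2c_5$. By (6) we get $c_1c_3|c_4c_5$, which is a different pairing. If the pairing is $c_jc_k|c_ic_l$, then $c_2c_3|c_1c_4$ and $c_2c_3|c_1c_5$. By (6) we get $c_2c_3|c_4c_5$, again a different pairing. This proves (7).

Suppose $I$ is indiscernible over $a$. Then $a\notin I$, and the same pairing holds for all $c_i,c_j,c_k,a$ with $i<j<k$. If $a$ is neither left nor right of $I$, that pairing is $c_ic_k|ac_j$. Then $c_1c_4|ac_2$ and $c_1c_4|ac_3$. By (6) we get $c_1c_4|c_2c_3$, contradicting (7).

Conversely, suppose $a$ is right of $I$; the other case is symmetric. Note that $a\notin I$. Let $i_1<\dots<i_r<l$ with $r\geq2$, and work in the tree on $c_{i_1},\dots,c_{i_r},c_l,a$. The path $[c_l,a]$ is disjoint from the subtree spanned by $c_{i_1},\dots,c_{i_r}$. So $c_l$ and $a$ attach to that subtree at the same vertex.

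It follows that the tuples $(c_{i_1},\dots,c_{i_r},a)$ and $(c_{i_1},\dots,c_{i_r},c_l)$ induce isomorphic trees with exactly the same nodes, and hence with the same decoration. By quantifier elimination they have the same type. The type of the second tuple does not depend on the indices, so $I$ is indiscernible over $a$. ∎

Now suppose that $I=(c_i)$ and $J=(d_i)$ are sequences of singletons, mutually indiscernible over $\emptyset$, and that the singleton $a$ breaks both over $\emptyset$. Both sequences are nonconstant. By extending them, we may assume that they are indexed by dense orders without endpoints.

By Lemma 5.1, each term of $J$ is left or right of $I$. All terms of $J$ have the same type over $I$, so they are all on the same side. After reversing $I$ if necessary, all terms of $J$ are right of $I$. Similarly, we may assume that all terms of $I$ are right of $J$.

By Lemma 5.1 again, $a$ is right of neither sequence. So there are $i<j<k$ and $i'<j'<k'$ such that, in the tree on $a,c_i,c_j,c_k,d_{i'},d_{j'},d_{k'}$,

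$$
[c_k,a]\text{ meets }U:=[c_i,c_j],\qquad [d_{k'},a]\text{ meets }V:=[d_{i'},d_{j'}].
$$

Since $d_{i'}$ and $d_{j'}$ are right of $I$, the paths $[c_k,d_{i'}]$ and $[c_k,d_{j'}]$ avoid $U$. So the component of $c_k$ in the complement of $U$ contains $V$. It does not contain $a$. Therefore $U\cap V=\emptyset$, and every path from $a$ to $V$ meets $U$.

By symmetry, every path from $a$ to $U$ meets $V$. But a shortest path from $a$ to $U\cup V$ meets only one of these two disjoint sets. This contradiction completes the proof of Theorem 3. ∎
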